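# Vacuum Cherenkov radiation of arbitrary particles in spacelike Maxwell–Chern–Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum Cherenkov rate of spacelike Maxwell–Chern–Simons (MCS) theory is calculated for an emitter of any charge, spin, and internal structure, with inelastic channels included. The result is of first order in the fine-structure constant and exact in the Chern–Simons mass scale, the recoil, and the strong interactions. The emission amplitude is shown to equal, up to a known factor, the amplitude for scattering a polarized massless lepton off the emitter. Consequences include exact breakup thresholds, a low-energy theorem, sharp high-energy bounds, and a common asymptotic rate for all hadrons. The spectrum is also obtained for modified-Maxwell theory, at leading order in all nineteen of its parameters.

## I. Introduction

Cherenkov radiation [1] requires electromagnetic modes with spacelike four-momentum. In matter, such modes arise from a refractive index larger than one. If Lorentz invariance is violated in the photon sector, they may exist in empty space, and a uniformly moving particle then loses energy by vacuum Cherenkov radiation [2].

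An example without an energy threshold is spacelike Maxwell–Chern–Simons (MCS) theory [3,4], whose classical radiation rate was found by Lehnert and Potting [5]. Kaufhold and Klinkhamer [6,7] obtained the exact tree-level decay widths and radiation rates of minimally coupled point particles with spin $0$ and $1/2$. Later work has treated a timelike background with a photon mass [8], fast fermions and cascades in chiral matter [9], and classical charges in chiral dielectrics [10]. In these calculations, the emitter is a point particle or a prescribed current.

Cosmic-ray primaries, however, are composite. Parton descriptions have been used for other Lorentz-violating theories [11–13]. Closest to the present work is that of Díaz and Klinkhamer [12], who folded the pointlike rate of isotropic modified-Maxwell theory with parton distributions, identified the photon virtuality as the relevant scale, and noted an analogy with deep-inelastic scattering. Their approximation requires large virtuality.

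In this article, we show that the analogy is an identity in MCS theory, at every energy, and we determine the Cherenkov rate of an arbitrary particle in terms of its structure functions. The use of structure functions for an inclusive photon flux is familiar from the equivalent-photon method [14,15]. What is new here is the exact reduction of MCS emission to these functions, together with its consequences. The rates of Ref. [7] are recovered as special cases.

Section II contains the general decay width and radiation rate, and Sec. III the relation to standard lepton scattering. The different energy regimes and spin effects are discussed in Sec. IV, with the elastic expressions collected in Appendix A. Section V extends the calculation to modified-Maxwell theory, and Sec. VI gives a summary.

The conventions are $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, $\epsilon_{0123}=1$, $\hbar=c=1$, and $\alpha=e^2/4\pi$. One-particle states are normalized to $2E$ particles per unit volume.

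## II. MCS-theory Cherenkov radiation

### A. Photon modes

The photon action is

$$
\mathcal S_{\rm MCS}=\int d^4x\,\Big(-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac14\,m\,\epsilon_{\mu\nu\rho\sigma}\,\zeta^\mu A^\nu F^{\rho\sigma}\Big),
\tag{2.1}
$$

with $m>0$ and $\zeta^\mu=(0,\boldsymbol\zeta)=(0,0,0,1)$. A plane wave $\varepsilon^\mu e^{-ik\cdot x}$ with $k\cdot\varepsilon=0$ obeys

$$
k^2\varepsilon_\nu+i\,m\,\epsilon_{\mu\nu\rho\sigma}\,\zeta^\mu k^\rho\varepsilon^\sigma=0 .
\tag{2.2}
$$

Of the two photon modes, only the one called $\ominus$ is spacelike [4,6]. With $Q^2\equiv-k^2$, its dispersion relation is

$$
D\equiv k^2+m\sqrt{(\zeta\cdot k)^2+k^2}=0,
\qquad\text{so that}\qquad
m^2(\zeta\cdot k)^2=Q^4+m^2Q^2 .
\tag{2.3}
$$

For a $\ominus$ photon of frequency $\omega>0$, define

$$
s\equiv{\rm sgn}(\zeta\cdot k),\quad n^\mu\equiv s\,m\,\zeta^\mu,\quad
\rho\equiv\sqrt{1+m^2/Q^2},\quad V^\mu\equiv n^\mu+\rho\,k^\mu .
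\tag{2.4}
$$

Equation (2.3) gives $n\cdot k=\rho\,Q^2$, and therefore

$$
V\cdot k=0,\qquad V^2=Q^2 .
\tag{2.5}
$$

The timelike vector $V$ points to the future because $V^0=\rho\,\omega$. Hence there is an observer frame in which

$$
V=(Q,0,0,0),\qquad k=(0,0,0,Q),\qquad m\,\zeta^0=s\,Q,\qquad \zeta^1=\zeta^2=0 .
\tag{2.6}
$$

In this frame, (2.2) is solved by

$$
\varepsilon=(0,\,1,\,-i s,\,0)/\sqrt2 .
\tag{2.7}
$$

The symmetric part of $\varepsilon^\mu\varepsilon^{*\nu}$ is thus

$$
{\rm Re}\,\big(\varepsilon^\mu\varepsilon^{*\nu}\big)=\tfrac12\Big(-\eta^{\mu\nu}+\frac{V^\mu V^\nu-k^\mu k^\nu}{Q^2}\Big).
\tag{2.8}
$$

Since $D$ is the eigenvalue of the wave operator on this polarization, the photon phase space is $d^4k\,\delta(D)/(2\pi)^3$, restricted to $\omega>0$. One has $\partial D/\partial\omega=2\omega\,(1+m^2/2Q^2)$. For conserved currents, this normalization reproduces the polarization rule of Refs. [6,7].

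### B. Vacuum Cherenkov radiation

Let the photon couple to the conserved current $eJ^\mu$ of any Lorentz-invariant matter theory, for example, quantum chromodynamics (QCD). We work to first order in $\alpha$ and to all orders in the matter interactions.

The emitter has mass $M$, four-momentum $q^\mu=Mu^\mu$, energy $E$, and momentum component $q_\parallel\equiv\mathbf q\cdot\boldsymbol\zeta$. It is taken to be the lightest state with its quantum numbers, so that every final state $X$ has mass $M_X\ge M$. Define

$$
b\equiv\frac{m|q_\parallel|}{M},\quad B\equiv\sqrt{b^2+m^2},\quad
\nu\equiv-u\cdot k=\frac{M_X^2-M^2+Q^2}{2M},\quad U\equiv b-\rho\,\nu ,
\tag{2.9}
$$

and the inclusive amplitude square

$$
\mathcal H\equiv\frac1{4\pi}\sum_X(2\pi)^4\,\delta^4(q-k-p_X)\,\big|\varepsilon^*_\mu\langle X|J^\mu(0)|q\rangle\big|^2 .
\tag{2.10}
$$

Let $\phi$ be the azimuth of $\mathbf k$ around the spatial part of $\zeta^\mu$ in the rest frame of the emitter.

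Our main result is the decay width

$$
d\Gamma=\frac{\alpha}{E\,B\,\rho}\;\mathcal H\;d\nu\,dQ^2\,\frac{d\phi}{2\pi},
\qquad
\nu\ge\frac{Q^2}{2M},\quad U\ge\sqrt{\nu^2+Q^2}.
\tag{2.11}
$$

For an unpolarized emitter of any spin,

$$
\mathcal H=F_1+\frac{M\,(U^2-\nu^2-Q^2)}{2\nu Q^2}\,F_2 ,
\tag{2.12}
$$

where $F_{1,2}(\nu,Q^2)$ are the usual electromagnetic structure functions, elastic terms included. For a spin-$1/2$ emitter with polarization $\tau\in[-1,1]$ along the rest-frame direction of $\boldsymbol\zeta$, one must add

$$
\mathcal H_{\rm spin}=\frac{\tau}{B\,\nu}\Big[(bU-Q^2)\,g_1-\frac{b\rho Q^2-m^2\nu}{\nu}\,g_2\Big].
\tag{2.13}
$$

The decompositions (2.12) and (2.13) assume that the matter interactions respect parity and time reversal. Equation (2.11) does not.

The derivation starts from the golden rule,

$$
d\Gamma=\frac{1}{2E}\,\frac{d^4k}{(2\pi)^3}\,\delta(D)\;4\pi e^2\,\mathcal H .
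\tag{2.14}
$$

The condition $\omega>0$ is equivalent to $V\cdot u=n\cdot u-\rho\nu>0$. As $\nu>0$, this forces $n\cdot u=+b$. It follows that $s=-{\rm sgn}\,q_\parallel$ and $V\cdot u=U>0$.

In the rest frame of the emitter, choose the longitudinal axis such that $n=(b,0,0,B)$. Then $k^0=-\nu$, and the relation $n\cdot k=\rho Q^2$ fixes the longitudinal and transverse photon momenta:

$$
k_L=-\frac{\rho Q^2+b\nu}{B},\qquad
k_T^2=Q^2+\nu^2-k_L^2=\frac{Q^2\,(U^2-\nu^2-Q^2)}{B^2}.
\tag{2.15}
$$

The conditions $M_X\ge M$, $U>0$, and $k_T^2\ge0$ give the domain in (2.11). Furthermore,

$$
d^4k=\frac{d\nu\;d(n\cdot k)\;dQ^2\,d\phi}{2B},\qquad
\frac{\partial D}{\partial(n\cdot k)}\bigg|_{D=0}=\rho .
\tag{2.16}
$$

Inserting these relations into (2.14) yields (2.11).

For conserved currents, the symmetric part of the hadronic tensor is [16]

$$
-\eta^{\mu\nu}F_1+\frac{M}{\nu}\,u^\mu u^\nu F_2 ,
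$$

up to terms proportional to $k^\mu$ or $k^\nu$. Contraction with (2.8) gives (2.12).

With spin vector $S^\mu$, the antisymmetric part is the dual of $k\wedge T/\nu$, where [16]

$$
T^\mu=(g_1+g_2)\,S^\mu-g_2\,\frac{S\cdot k}{u\cdot k}\,u^\mu .
$$

In the frame (2.6), the polarization (2.7) selects the time component of $T$, giving $\mathcal H_{\rm spin}=-s\,V\cdot T/\nu$. The sign convention is the standard one, in which a pointlike Dirac particle has $g_1=F_1$. It is checked against angular-momentum conservation in Appendix A.

In the rest frame of the emitter, $S=s\tau\,(0,0,0,1)$, so that

$$
\mathcal H_{\rm spin}=\frac{\tau}{\nu}\Big[g_1V_L+g_2\Big(V_L+\frac{Uk_L}{\nu}\Big)\Big].
$$

From (2.4) and (2.15), $V_L=(bU-Q^2)/B$ and $V_L+Uk_L/\nu=(m^2\nu-b\rho Q^2)/(B\nu)$. This establishes (2.13).

### C. Thresholds

Elastic emission occurs for every $q_\parallel\neq0$. A channel of mass $M_X>M$ is open if and only if

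$$
E_\parallel\equiv\sqrt{q_\parallel^2+M^2}\;>\;M_X+\frac{M_X^2-M^2}{m}.
\tag{2.17}
$$

To see this, remove $\mathbf q_\perp$ by a boost orthogonal to $\boldsymbol\zeta$, which leaves the theory invariant. Write $Q=m\sinh\xi$. At fixed $\xi$, the value of $M_X^2=M^2-Q^2-2q\cdot k$ is largest for $\mathbf k_\perp=0$, where (2.3) gives

$$
(\omega,|k_\parallel|)=\tfrac12\,m\,(\cosh2\xi-1,\;\sinh2\xi).
$$

Define $N$ and $\xi_0$ by $(E_\parallel+m/2,\,|q_\parallel|)=N(\cosh\xi_0,\sinh\xi_0)$. Then

$$
M_X^2\le N^2+\tfrac14m^2-mN\cosh(2\xi-\xi_0),\qquad N^2=M^2+mE_\parallel+\tfrac14m^2 .
\tag{2.18}
$$

The largest attainable mass is $N-m/2$, which gives (2.17). For $M_X=M$, the allowed range is $0\le\xi\le\xi_0$.

### D. Radiated energy rate

From now on, the spin state is taken to be axially symmetric around the longitudinal axis, so that $\mathcal H$ is independent of $\phi$. The azimuthal average of $k^\mu$ lies in the plane of $u$ and $n$. It is fixed by $u\cdot k=-\nu$ and $n\cdot k=\rho Q^2$:

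$$
\langle k^\mu\rangle=\frac{(b\rho Q^2-m^2\nu)\,u^\mu-(\rho Q^2+b\nu)\,n^\mu}{B^2}.
\tag{2.19}
$$

The radiated four-momentum per unit time is $dP^\mu/dt=\int\langle k^\mu\rangle\,d\Gamma$. Its time component is the radiated energy rate,

$$
\frac{dW}{dt}=\frac{\alpha}{MB^3}\int d\nu\,dQ^2\,\Big(bQ^2-\frac{m^2\nu}{\rho}\Big)\,\mathcal H .
\tag{2.20}
$$

Equations (2.11) and (2.19) are observer covariant. They hold for any normalized spacelike $\zeta^\mu$, with $|q_\parallel|$ replaced by $|\zeta\cdot q|$. A lightlike background corresponds to the limit $m\to0$ at fixed $n^\mu$, in which $\rho=1$ and $B=b$. In this limit, the width of a charged particle diverges logarithmically at small $Q$, whereas $dP^\mu/dt$ stays finite.

## III. Standard lepton scattering

The MCS process has an exact Lorentz-invariant counterpart. By (2.5), the momenta

$$
\ell\equiv\tfrac12(V-k),\qquad \ell'\equiv\tfrac12(V+k)
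\tag{3.1}
$$

are null and future directed, and $\ell+q=\ell'+p_X$. They therefore describe the scattering of a massless lepton off the emitter, with the same final state $X$.

Give this lepton the helicity $-s/2=\tfrac12\,{\rm sgn}\,q_\parallel$. In the frame (2.6), it is scattered backward from the negative to the positive 3-direction, and its spin component along that axis changes by $-s$. Its current is then proportional to $\varepsilon^{*\mu}$. The norm follows from the spinor trace, $j^\mu j^*_\mu=-4\,\ell\cdot\ell'=-2Q^2$. Up to a phase,

$$
j^\mu\equiv\bar u(\ell')\gamma^\mu u(\ell)=\sqrt2\,Q\,\varepsilon^{*\mu}.
\tag{3.2}
$$

The one-photon-exchange amplitude is $e^2j_\mu\langle X|J^\mu|q\rangle/Q^2$, and the Cherenkov amplitude is $e\,\varepsilon^*_\mu\langle X|J^\mu|q\rangle$. Hence, for each initial and final state and again up to a phase,

$$
A_{\rm Cherenkov}=\frac{Q}{\sqrt2\,e}\;A_{\rm scattering}.
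\tag{3.3}
$$

In the rest frame of the emitter, the lepton energies are $E_\ell=(U+\nu)/2$ and $E'_\ell=(U-\nu)/2$. The last inequality in (2.11) is simply the scattering condition $Q^2\le4E_\ell E'_\ell$.

The lepton flux factor is $1/(4ME_\ell)$, and the lepton phase space is $d\nu\,dQ^2/(16\pi^2E_\ell)$. For an unpolarized target, this gives $d^2\sigma/d\nu\,dQ^2=2\pi\alpha^2\mathcal H/(ME_\ell^2Q^2)$, and so

$$
\frac{d^2\Gamma}{d\nu\,dQ^2}=\frac{M\,E_\ell^2\,Q^2}{2\pi\alpha\,E\,B\,\rho}\;
\frac{d^2\sigma}{d\nu\,dQ^2}\bigg|_{E_\ell=(U+\nu)/2}.
\tag{3.4}
$$

The Cherenkov spectrum of a proton or nucleus can thus be read off from its electron-scattering cross section in the one-photon approximation, without a model of its structure.

For $m\ll b,Q$, and exactly in the lightlike case, the lepton momentum is the fixed vector $\ell=n/2$. Then, for any target polarization,

$$
d\Gamma=\frac{M\,b}{8\pi\alpha\,E}\;Q^2\,d\sigma .
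\tag{3.5}
$$

The Chern–Simons background acts as a polarized lepton beam of energy $b/2$, and the decay width is proportional to the transport cross section.

## IV. Energy regimes and spin effects

### A. Low energies

Assume that all inelastic channels are closed and that $B$ is small compared with both $M$ and the inverse size of the emitter. Let the emitter have charge $Ze$, any spin, and an expectation value $\mu_\zeta$ of its magnetic moment along the rest-frame direction of $\boldsymbol\zeta$. With $\sinh\vartheta\equiv|q_\parallel|/M$, we find

$$
\frac{dW}{dt}=\frac{\alpha Z^2b^5}{4B^3}
+\frac{\alpha Z\mu_\zeta\,b^7}{6\,e\,B^4}
-\frac{\alpha Z^2}{16MB^3}\Big[bB\,(3m^4+4b^2B^2)-3m^4(b^2+B^2)\,\vartheta\Big]+\cdots ,
\tag{4.1}
$$

where the omitted terms are of second relative order in $B$.

Through first order in $k$, the elastic current is fixed by the charge and the magnetic moment. Their interference is linear in $\mu_\zeta$, and so its coefficient can be taken from the spin-$1/2$ expression (A2), for which $\mu_\zeta=e\,G\,\tau/2M$. Expanding (2.20) then gives

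$$
\frac{dW}{dt}=\frac{\alpha}{B^3}\int_0^{b^2}\!dQ^2\,\Big(b-\frac{m^2}{2M\rho}\Big)
\Big[\frac{Z^2}{2}\Big(b^2-Q^2-\frac{b\rho Q^2}{M}\Big)+\frac{Z\mu_\zeta}{eB}\,Q^2(b^2-Q^2)\Big]+\cdots .
\tag{4.2}
$$

The recoil shift of the upper limit does not contribute at this order, because the leading integrand vanishes there. The substitution $Q=m\sinh\xi$ makes all integrals elementary and yields (4.1). The first term of (4.1) is the classical rate [5,7], which is thereby seen to hold for any charged particle.

Reference [7] suggested, by way of illustration, that the direction-dependent width could produce a cosmic-ray anisotropy for $m\approx2\times10^{-33}\,$eV and protons of $10^{19}\,$eV. For these values, $b/M\lesssim2\times10^{-32}$, and (4.1) applies to the real proton. The mean fraction of energy lost over the distance $1/m$ is at most $\alpha mE/4M^2\approx4\times10^{-35}$. The proton survives each emission with practically unchanged momentum, so that no observable anisotropy results.

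### B. Intermediate energies

For $|q_\parallel|\gg M$, we may set $m\to0$ at fixed $b$. The polarization becomes $\tau=2\chi\,{\rm sgn}\,q_\parallel$ for helicity $\chi$. Introduce

$$
Q_0^2\equiv m|q_\parallel|,\qquad x\equiv\frac{Q^2}{2M\nu},\qquad y\equiv\frac{2\nu}{b},\qquad z\equiv xy=\frac{Q^2}{Q_0^2}.
\tag{4.3}
$$

By (2.19), $z$ is the fraction of the energy carried off by the photon. Equations (2.11) and (2.20) become

$$
d\Gamma=\frac{\alpha Q_0^2}{2E}\,\mathcal F\,\frac{dx\,dy}{xy},\qquad
\frac{dW}{dt}=\frac{\alpha Q_0^2}{2}\int dx\,dy\;\mathcal F ,
\tag{4.4}
$$

where $\mathcal F\equiv xy^2\mathcal H$ is given by

$$
\mathcal F=xy^2F_1+\Big(1-y-\frac{z^2M^2}{Q^2}\Big)F_2
+\tau\Big[z\Big(2-y-\frac{2z^2M^2}{Q^2}\Big)g_1-\frac{4xz^2M^2}{Q^2}\,g_2\Big].
\tag{4.5}
$$

The integration covers those $x,y\in(0,1]$ for which the coefficient of $F_2$ is nonnegative.

As an example, take a point fermion with charge $Ze$ and magnetic moment $eG/2M$. Inserting (A1), one has $x=1$ and $0<y<z_m\equiv Q_0^2/(Q_0^2+M^2)$. The integrand is a polynomial, and

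$$
\frac{dW}{dt}=\frac{\alpha Q_0^2}{12}\Big[3Z^2z_m+\tau ZG\,z_m^2+(1+\tau)\,G^2z_m^3+(G-Z)^2\,\frac{Q_0^2}{4M^2}\,z_m^2\Big].
\tag{4.6}
$$

This covers the whole crossover from classical to quantum behavior. For $G=Z=1$ and $z_m\to1$, it reduces to $\alpha Q_0^2(1+\tau/2)/3$, in agreement with Ref. [7].

### C. High energies

For $Q^2\gg M^2$, Eq. (2.15) gives $k_T^2/k_L^2\le4x^2M^2/Q^2\to0$. Axial symmetry then makes the hadronic tensor diagonal in the helicity basis of the virtual photon, whatever the spin of the emitter.

This basis is related to the frame (2.6) by a boost orthogonal to $k$, whose rapidity $\psi$ obeys

$$
\cosh\psi=\frac{U}{\sqrt{\nu^2+Q^2}}\to\frac{2-y}{y}.
$$

The two transverse components of $\varepsilon$ and its longitudinal component have the moduli $\cosh^2(\psi/2)$, $\sinh^2(\psi/2)$, and $\sinh\psi/\sqrt2$. Therefore,

$$
\mathcal F=\Phi_++(1-y)^2\,\Phi_-+(1-y)\,\Phi_0 .
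\tag{4.7}
$$

Here $\Phi_\pm$ and $\Phi_0$ are the diagonal elements of the tensor multiplied by $x$ and $2x$, respectively. They are nonnegative, and their sum defines $F_2$ for the spin state considered. For spin $1/2$, one has $\Phi_\pm=x(F_1\pm\tau g_1)$ and $\Phi_0=F_2-2xF_1$.

If these functions exhibit Bjorken scaling, the $y$ integral in (4.4) gives the sum rule

$$
\frac{dW}{dt}\to\alpha\,m|q_\parallel|\int_0^1dx\,\Big(\tfrac12\Phi_++\tfrac16\Phi_-+\tfrac14\Phi_0\Big).
\tag{4.8}
$$

With $I\equiv\int_0^1F_2\,dx$, positivity implies

$$
\frac16\le\frac{dW/dt}{\alpha\,m|q_\parallel|\,I}\le\frac12\quad\text{(polarized)},\qquad
\frac14\le\frac{dW/dt}{\alpha\,m|q_\parallel|\,I}\le\frac13\quad\text{(unpolarized)},
\tag{4.9}
$$

where the second pair of bounds uses $\Phi_+=\Phi_-$. All four bounds are attained by the point particles of Ref. [7], which have $I=1$. The coefficients $1/4$ and $1/3$ found there for scalars and spinors are thus the extreme values for any unpolarized emitter that scales.

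In QCD, scaling is violated logarithmically, and we work to leading-logarithmic accuracy in the rest of this subsection. The nonperturbative region $Q^2\lesssim\Lambda^2$ occupies an area of order $(\Lambda^2/Q_0^2)\ln(Q_0^2/\Lambda^2)$ in the $(x,y)$ square and can be dropped. Replacing $Q^2=xyQ_0^2$ by $Q_0^2$ causes a relative error of order $\alpha_s\langle\ln(1/xy)\rangle$. This error vanishes asymptotically, because the momentum-weighted average of $\ln(1/x)$ grows only as $\ln\ln Q_0^2$. With $\Phi_0=O(\alpha_s)$, we obtain for a nucleon

$$
\frac{dW}{dt}\simeq\frac{\alpha}{3}\,m|q_\parallel|\int_0^1dx\,\Big[F_2(x,Q_0^2)+\tau\,x\,g_1(x,Q_0^2)\Big].
\tag{4.10}
$$

The $F_2$ term also gives the unpolarized rate of any other hadron or nucleus.

As $Q_0^2\to\infty$, the moment of $xg_1$ vanishes. The momentum fraction carried by each of the $n_f$ flavors (quarks plus antiquarks) tends to $3/(16+3n_f)$, independently of the target [17]. All hadrons, charged or neutral, therefore approach the same rate:

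$$
\frac{dW}{dt}\to\frac{\sum_fe_f^2}{16+3n_f}\;\alpha\,m|q_\parallel|
=\frac{5}{102}\,\alpha\,m|q_\parallel|\qquad(n_f=6).
\tag{4.11}
$$

The helicity asymmetry of the width has an equally simple limit. From (4.4) and (4.5),

$$
\Delta\Gamma\equiv\Gamma_{\tau=1}-\Gamma_{\tau=-1}\simeq\frac{\alpha Q_0^2}{E}\int dx\,dy\,(2-y)\,g_1
\simeq\frac32\,\alpha\,m\,|\hat{\mathbf q}\cdot\boldsymbol\zeta|\int_0^1dx\,g_1 .
$$

The Bjorken sum rule [18], $\int_0^1(g_1^p-g_1^n)\,dx\to g_A/6$, then gives

$$
\Delta\Gamma_p-\Delta\Gamma_n\to\tfrac14\,g_A\,\alpha\,m\,|\hat{\mathbf q}\cdot\boldsymbol\zeta| ,
\tag{4.12}
$$

with $g_A$ the axial coupling of the nucleon.

### D. Spin effects

A neutral particle with a magnetic moment radiates in an ordinary medium [19]. In MCS theory it does so without threshold. Consider a neutral spin-$1/2$ particle in the regime of Sec. IV A. At leading order, (A2) reduces to

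$$
w=\frac{G^2}{8M}\Big(b^2+Q^2+\frac{2\tau b\rho Q^2}{B}\Big),\qquad 0<Q<b .
\tag{4.13}
$$

For $\tau=0$, the rate (2.20) is $dW/dt=5\alpha G^2b^7/(48M^2B^3)$.

The amplitude is proportional to $\boldsymbol\sigma\cdot(\mathbf k\times\boldsymbol\varepsilon^*)$, so that $w$ is the expectation value of $(G^2/4M)\,|\boldsymbol\sigma\cdot(\mathbf k\times\boldsymbol\varepsilon^*)|^2$. The nonflip part comes from the longitudinal component, $|(\mathbf k\times\boldsymbol\varepsilon)_L|^2=k_T^2/2$. It contributes $k_T^2=Q^2(b^2-Q^2)/B^2$ to the parentheses in (4.13). The remainder is a perfect square, and the spin-flip rates from the states $\tau=\pm1$ are

$$
\Gamma_{\rm flip}(\tau)=\frac{\alpha\,G^2}{8MEB}\int_0^{b^2}\frac{dQ^2}{\rho}\,\Big(b+\frac{\tau\rho Q^2}{B}\Big)^2 .
\tag{4.14}
$$

The ratio $\Gamma_{\rm flip}(+1)/\Gamma_{\rm flip}(-1)$ equals $7$ for $|q_\parallel|\gg M$ and $31$ for $|q_\parallel|\ll M$. Each emission changes $q_\parallel$ only by a fraction of order $B/M$, and so the spin reaches equilibrium long before the particle slows down. The equilibrium polarizations are

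$$
\tau_{\rm eq}=-\tfrac34\quad(|q_\parallel|\gg M),\qquad
\tau_{\rm eq}=-\tfrac{15}{16}\quad(|q_\parallel|\ll M),
\tag{4.15}
$$

independently of the magnetic moment. This is an analog of the Sokolov–Ternov effect [20], without an external magnetic field.

## V. Modified-Maxwell-theory Cherenkov radiation

Now add the CPT-even term $-\tfrac14\kappa^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$ to the Lagrange density, keeping all nineteen components of $\kappa$. The corresponding rate was only estimated in Ref. [7]. It is known for classical charges, with or without birefringence, and with recoil for nonbirefringent cases [12,21,22].

We take the limit $E\to\infty$ with $\kappa E^2$, $mE$, and the photon energy fraction $z=\omega/E$ held fixed. Then $Q^2$ stays finite, and the photon is emitted at an angle of order $1/E$ to $\hat{\mathbf q}$.

Let $(\mathbf e_1,\mathbf e_2,\hat{\mathbf q})$ be a right-handed orthonormal basis, $e_a^\mu=(0,\mathbf e_a)$, and $\hat k^\mu=(1,\hat{\mathbf q})$. Projecting the wave equation onto the $e_a$, as in Ref. [23], shows that the virtualities $Q_j^2(\omega)$ of the two modes are the eigenvalues of

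$$
\mathcal Q=\omega^2\,\mathcal K+m\,\omega\,(\hat{\mathbf q}\cdot\boldsymbol\zeta)\,\sigma_2,\qquad
\mathcal K_{ab}\equiv-2\,\kappa^{\mu\nu\rho\sigma}\,\hat k_\mu\,e_{a\nu}\,\hat k_\rho\,e_{b\sigma}.
\tag{5.1}
$$

Here $\sigma_2$ is the second Pauli matrix. The normalized eigenvectors $c_j$ have degrees of circular polarization $h_j=c_j^\dagger\sigma_2c_j$.

The spectrum of an emitter that is unpolarized, or has spin $1/2$ and helicity $\chi$, is

$$
\frac{d\Gamma}{dz}=\frac{\alpha}{2Ez^2}\sum_{j:\;Q_j^2>0}Q_j^2\int_z^1\frac{dx}{x}\;
\mathcal F\,\Big|_{\,y=z/x,\;\;Q^2=Q_j^2(zE),\;\;\tau=2\chi h_j}\,,
\tag{5.2}
$$

with $\mathcal F$ and its domain as in (4.5).

To derive this, note that the longitudinal components of the polarization vectors are of order $\kappa$ and $m/E$. They multiply current components of order $E$ and drop out in the limit. Each mode is then a superposition of the two circular polarizations, with weights $(1\pm h_j)/2$.

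At given $z$ and $Q^2$, these two polarizations are those of Sec. IV B, with $b=Q^2/(zM)$ and either sign of $q_\parallel$. Their interference is proportional to $e^{\pm2i\phi}$ and averages to zero. This leaves $\mathcal H=\mathcal F/(xy^2)$ with $\tau=2\chi h_j$.

Finally, (2.15) becomes $k_T^2=Q^2-2Mz\nu-z^2M^2$, and the phase space is

$$
\frac{d^3k}{2\omega}=\frac{dz\,d^2k_T}{2z}=\frac M2\,dz\,d\nu\,d\phi .
$$

The golden rule gives $d\Gamma=(\alpha M/E)\,\mathcal H\,dz\,d\nu$ for each mode. Changing variables from $\nu$ to $x$ yields (5.2).

For $m=0$, the virtualities are $Q_j^2=\kappa_jz^2E^2$, with $\kappa_j$ the eigenvalues of $\mathcal K$. Put $r_j\equiv M^2/(\kappa_jE^2)$. A pointlike Dirac particle has $\mathcal F=(1-z-r_j+z^2/2)\,\delta(1-x)$ for $z<1-r_j$, and the term $z^2/2$ is absent for a scalar. The radiated energy rates are

$$
\frac{dW_{\rm spinor}}{dt}=\frac{\alpha E^2}{48}\sum_j\kappa_j(1-r_j)^3(7-3r_j),\qquad
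\frac{dW_{\rm scalar}}{dt}=\frac{\alpha E^2}{12}\sum_j\kappa_j(1-r_j)^3 ,
\tag{5.3}
$$

where the sums run over the modes with $\kappa_jE^2>M^2$. These expressions fix the direction-dependent coefficients left open in Ref. [7].

There are two checks in the isotropic case, where $\kappa_1=\kappa_2=2\widetilde\kappa_{\rm tr}$. First, the spinor rate tends to $(7/12)\,\alpha\,\widetilde\kappa_{\rm tr}E^2$, in agreement with Ref. [22]. Second, inserting $F_2=2xF_1=x\sum_ie_i^2f_i(x,Q^2)$ into (5.2) reproduces Eqs. (3.5) and (3.8) of Ref. [12] at leading order in $\widetilde\kappa_{\rm tr}$. With the full structure functions, (5.2) also covers the elastic and resonance regions near threshold, where the parton model does not apply.

## VI. Summary

Single-photon Cherenkov emission in spacelike MCS theory has been determined for an arbitrary particle. The width (2.11) and the radiation rate (2.20) are exact in $m$ and in the matter interactions, and the amplitude is given by that of polarized lepton scattering through (3.3).

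The classical rate is universal at low energies, with its first corrections fixed by the mass, charge, and magnetic moment. Breakup sets in at the threshold (2.17). At high energies, the known pointlike coefficients are the endpoints of the bounds (4.9), while hadrons approach the common rate (4.11). The spectrum (5.2) extends the description to birefringent modified-Maxwell theory.

All results are of lowest order in $\alpha$. The QCD limits (4.10)–(4.12) hold to leading-logarithmic accuracy, and those of Sec. V to leading order in the Lorentz violation. Electromagnetic loop corrections, in which the virtual photons are modified as well, remain to be calculated.

## Appendix A: Elastic decay widths

Consider a spin-$1/2$ particle with Dirac and Pauli form factors $f_1(Q^2)$ and $f_2(Q^2)$, and write $G\equiv f_1+f_2$. Its elastic structure functions are [15,16]

$$
\{F_1,\,F_2,\,g_1,\,g_2\}=\Big\{\frac{G^2}{2},\;\;f_1^2+\frac{Q^2f_2^2}{4M^2},\;\;\frac{f_1G}{2},\;\;-\frac{Q^2f_2G}{8M^2}\Big\}\,\delta(1-x).
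\tag{A1}
$$

Equations (2.12) and (2.13) give $\mathcal H=w\,\delta(\nu-Q^2/2M)$, with

$$
\begin{aligned}
w={}&\Big(f_1^2+\frac{Q^2f_2^2}{4M^2}\Big)\frac{M}{2Q^2}\Big[b^2-\frac{b\rho Q^2}{M}-\Big(1-\frac{m^2}{4M^2}\Big)Q^2\Big]+\frac{G^2Q^2}{4M}\\
&+\frac{\tau G}{2B}\Big[f_1\Big(b^2-Q^2-\frac{b\rho Q^2}{2M}\Big)+\frac{f_2Q^2}{2M}\Big(b\rho-\frac{m^2}{2M}\Big)\Big].
\end{aligned}
\tag{A2}
$$

For spin $0$, only the $f_1^2$ term is present.

At the endpoint of the spectrum, $k_T=0$ and the photon carries one unit of angular momentum along $\boldsymbol\zeta$. Emission from the state $\tau=-1$ must then be forbidden. Indeed, $V_L=\nu$ at that point, and a pointlike Dirac particle has $w=(1+\tau)\,Q^2/4M$. The same factor $1+\tau$ appears in (4.13) at $Q=b$.

With $Q=m\sinh\xi$, one has $dQ^2/\rho=2Q^2d\xi$ and

$$
\Gamma=\frac{2\alpha}{EB}\int_0^{\xi_0}d\xi\;Q^2\,w,\qquad \tanh\xi_0=\frac{|q_\parallel|}{E_\parallel+m/2}.
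\tag{A3}
$$

For constant form factors, the integrand is a polynomial in $\sinh\xi$ and $\cosh\xi$. Define $k_m\equiv\tfrac12m\sinh2\xi_0$ and

$$
\mathcal J\equiv8m^2\int_0^{\xi_0}d\xi\,\sinh^4\xi=k_m\sqrt{m^2+4k_m^2}-4mk_m+3m^2\xi_0 .
$$

For $f_1=1$ and $f_2=0$, the widths are

$$
\Gamma_{\rm scalar}=\frac{\alpha m}{16EE_\parallel}\Big[2\xi_0\,(8q_\parallel^2+4M^2-m^2)+2m\,(2|q_\parallel|+k_m)-4|q_\parallel|\sqrt{m^2+4k_m^2}-\frac{8M^2k_m}{m}\Big],
\tag{A4}
$$

$$
\Gamma_{\rm spinor}=\Gamma_{\rm scalar}+\frac{\alpha m\,\mathcal J}{16EE_\parallel}
+\frac{\tau\,\alpha}{8EE_\parallel^2}\Big[4q_\parallel^2m\,(k_m-m\xi_0)-M^2\mathcal J-|q_\parallel|\,m^3\sinh^4\xi_0\Big].
\tag{A5}
$$

For $\tau=0$, these agree term by term with the exact widths in Appendix A of Ref. [7], where $k_m$ is called $k_{\rm max}$. The last term of (A5) extends the helicity dependence found there for massless spinors to arbitrary mass and momentum.
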